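\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
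\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title{Floquet--Lyapunov Reduction of Periodic Delay Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every linear periodic ODE system is reduced to a time-invariant one by a periodic change of variables. For delay systems, this theorem of Floquet and Lyapunov fails in general and is usually applied on finite-dimensional spectral subspaces only. We determine when it holds on the whole state space, for smooth systems with one delay $h$, period $T$, and a delayed term $\kappa B(t)x(t-h)$ with $\det B\not\equiv0$. Such a system is reducible to a time-invariant delay system, for all undelayed coefficients and almost all gains $\kappa$, if and only if $B(t)=Q(t)MQ^{-1}(t-h)$ with a periodic matrix $Q$ and an admissible constant matrix $M$. Admissibility is a Diophantine condition if $h/T$ is irrational, and diagonalizability if $h/T$ is rational. No smallness is assumed. In the irrational case the exceptional gains form a set of Hausdorff dimension zero, which can be nonempty. In the rational case there are none. As an application, the delay Lyapunov matrix of a reducible system is constructed as an absolutely convergent series, including the case where the delay and the period are incommensurate.
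\end{abstract}

\section{Introduction}
This paper concerns the reduction to constant coefficients of a linear periodic time delay system
\begin{equation}\label{sys}
x^{(d)}(t)=\sum_{j=0}^{d-1}A_j(t)x^{(j)}(t)+\kappa B(t)x(t-h),\qquad t\ge t_0 .
\end{equation}
Here $x(t)\in\C^n$, $d\ge1$, $h>0$, and $\kappa\in\C\setminus\{0\}$ is a gain. The matrices $A_j$ and $B$ are smooth and $T$-periodic, and $\det B\not\equiv0$. For $d=1$ this is the system studied in \cite{AV}, while $d=2$ covers the delayed Mathieu equation \cite{IS}. A solution with initial instant $t_0$ is square integrable on $[t_0-h,t_0]$, belongs to $H^d_{\rm loc}$ on $[t_0,\infty)$, and satisfies \eqref{sys} almost everywhere. Its state is
$$
\mathrm x_t=\bigl(x(t),\dots,x^{(d-1)}(t);\,x(t+\cdot)\bigr)\in\cH=\C^{nd}\times L^2([-h,0],\C^n),
$$
and $S(t,s)\colon\mathrm x_s\mapsto\mathrm x_t$ is the evolution family.

The Floquet theory of delay equations goes back to \cite{Hahn,Stokes}. It gives a Floquet representation on each finite-dimensional spectral subspace of the monodromy operator $S(T,0)$. These subspaces may carry very little of the dynamics: the equation $\dot x(t)=\sin(2\pi t)x(t-1)$ has a single multiplier, together with solutions that decay faster than any exponential \cite{HVL}. Expansions and completeness theorems on the whole space have been obtained for commensurate $h$ and $T$ \cite{Hahn,HVL,KVL22}. Without such a relation, even the description of the whole spectrum is delicate \cite{SS,LdW}. The Floquet--Lyapunov transformation has also been applied to discretizations of delay systems \cite{BBM13}. The closest exact reduction known to us is that of Chow, Lu and Mallet-Paret \cite{CLM} for scalar parabolic equations in one space dimension. We are not aware of a comparable theorem for delay systems.

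The lack of a reduction also affects the second Lyapunov method. For time-invariant systems, the functionals with prescribed derivatives and the delay Lyapunov matrix are well understood \cite{Khar}. For periodic systems this matrix was introduced in \cite{LZ}, and Aleksandrova and Vel\'azquez \cite{AV} proved that it exists and is unique exactly when no two multipliers are reciprocal. They point to its construction, especially for $T\ne h$, as a remaining problem. For $T=h$, a numerical method is given in \cite{GEMZ} and explicit formulas for scalar equations in \cite{AV2}.

We seek to transform \eqref{sys} into a time-invariant system of the same order, dimension and delay,
\begin{equation}\label{aut}
y^{(d)}(t)=\sum_{j=0}^{d-1}C_jy^{(j)}(t)+C_hy(t-h)+\int_{-h}^0C(\theta)y(t+\theta)\,\dd\theta,
\end{equation}
where $C_j$ and $C_h$ are constant complex matrices and $C$ is smooth on $[-h,0]$.

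\begin{definition}\label{def_red}
System \eqref{sys} is called \textbf{reducible} if there are a system \eqref{aut} and a transformation
\begin{equation}\label{transf}
x(t)=Q(t)y(t)+\int_0^\infty p(t,\theta)y(t+\theta)\,\dd\theta
\end{equation}
which, for every $t_0$, maps the solutions of \eqref{aut} with initial instant $t_0$ bijectively onto those of \eqref{sys}. Here the matrices $Q$ and $p$ are smooth on $\R$ and $\R\times[0,\infty)$, they are $T$-periodic in $t$, and $p$ vanishes for large $\theta$.
\end{definition}

The future of $y$ is determined by its state. Hence \eqref{transf} defines bounded operators $\cQ(t)\colon\mathrm y_t\mapsto\mathrm x_t$ on $\cH$, which are $T$-periodic and norm continuous in $t$. Reducibility means that they are invertible and
\begin{equation}\label{floquet}
S(t,s)=\cQ(t)\,e^{(t-s)\cA}\,\cQ^{-1}(s),\qquad t\ge s,
\end{equation}
where $\cA$ is the generator of \eqref{aut}. Whether this is possible depends on the following property of $B$. We put $\omega=2\pi/T$.

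\begin{definition}\label{def_adm}
The matrix $B$ is \textbf{cohomologous} to a constant matrix $M$ if $B(t)=Q(t)MQ^{-1}(t-h)$ for a smooth invertible $T$-periodic matrix $Q$. An invertible matrix $M$ is \textbf{admissible} in each of the following two cases:

$1.$ $h/T$ is irrational, and there is $\tau>0$ such that
$$
|\beta-\beta'e^{\ii\omega mh}|\ge|m|^{-\tau}
$$
for all $\beta,\beta'\in\sigma(M)$ and all integers $m$ with $|m|$ large;

$2.$ $h/T$ is rational, and $M$ is diagonalizable.
\end{definition}

Our main result is the following criterion (Theorem~\ref{thm_main}): \emph{system \eqref{sys} is reducible for all $A_j$ and almost all $\kappa$ if and only if $B$ is cohomologous to an admissible matrix.} For example, a scalar equation with a real nonvanishing $B$ is reducible for every Diophantine $h/T$ and almost every $\kappa$, whatever the size of its coefficients. The delayed Mathieu equation is, in addition, reducible for every rational $h/T$ and every $\kappa\neq0$.

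Section~\ref{sec_aut} recalls the ODE argument and the spectral theory of \eqref{aut}. In Section~\ref{sec_approx}, the time dependence is removed up to a smoothing operator. The idea of doing this order by order is borrowed from the KAM theory of PDEs \cite{IPT,BBM14}. In Section~\ref{sec_exact}, the remainder is eliminated. It is not small, so we use a homotopy of the monodromy operator and pole placement in place of a KAM iteration. The criterion is proved in Section~\ref{sec_main}, and the delay Lyapunov matrix is constructed in Section~\ref{sec_lyap}.

\medskip
\textbf{Notation.} Smooth means $C^\infty$; $D=\dd/\dd t$; $\sigma(\cdot)$ is the spectrum and $^\star$ the adjoint. Elements of $\cH$ are written $\ph=(\ph_0,\dots,\ph_{d-1};\Phi)$. We put $\cc\ph=\ph_0$ and $\bb v=(0,\dots,0,v;0)$ for $v\in\C^n$. The relation $a\asymp b$ means that $a/b$ and $b/a$ are bounded, and $O(k^{-\infty})$ means $O(k^{-N})$ for every $N$. A number $\alpha$ is Diophantine if $\dist(m\alpha,\Z)\ge|m|^{-\tau}$ for some $\tau$ and all large $|m|$. If $h/T$ is rational, $q$ denotes its denominator in lowest terms.

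\section{The ODE case and time-invariant delay systems}\label{sec_aut}
For a periodic ODE system with fundamental matrix $X(t)$, $X(0)=I$, one chooses $G$ with $e^{TG}=X(T)$ and sets $Q(t)=X(t)e^{-tG}$. For a delay system, $S(T,0)$ is not invertible and has no bounded logarithm. We shall apply the ODE formula on infinitely many finite-dimensional subspaces and sum the results. This requires polynomial bounds for the spectral projections of \eqref{aut}.

The generator of \eqref{aut} has the domain $\{\ph:\Phi\in H^1,\ \Phi(0)=\ph_0\}$ and acts by
$$
\cA\ph=\Bigl(\ph_1,\dots,\ph_{d-1},\ \sum_jC_j\ph_j+C_h\Phi(-h)+\int_{-h}^0C(\theta)\Phi(\theta)\,\dd\theta;\ \Phi'\Bigr).
$$
The characteristic matrix is
$$
\Delta(\lambda)=\lambda^dI-\sum_jC_j\lambda^j-C_he^{-\lambda h}-\int_{-h}^0C(\theta)e^{\lambda\theta}\,\dd\theta .
$$
The next lemma is essentially classical \cite{BC,Man}. We prove it in the form needed below.

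\begin{lemma}\label{lem_aut}
Let $\det C_h\ne0$. For every small $\rho>0$ there are discs $\DD_k=\{|\lambda-\zeta_k|<\rho\}$, $k\ge1$, whose centres are at least $3\rho$ apart and satisfy
$$
|\zeta_k|\asymp k,\qquad \Re\zeta_k=-(d/h)\ln k+O(1),
$$
such that the following holds.

$(i)$ All but finitely many eigenvalues of $\cA$ lie in the discs. Those in $\DD_k$ are $\zeta_k+o(1)$, and their total multiplicity equals the multiplicity of an eigenvalue of $C_h$.

$(ii)$ On $\partial\DD_k$ we have $(e^{\lambda h}\Delta(\lambda))^{-1}=O(1)$ and $(\lambda-\cA)^{-1}=O(k^{2d})$.

$(iii)$ The span $\cD$ of the generalized eigenvectors of $\cA$ is dense in $\cH$.
\end{lemma}

\begin{proof}
With $u=\Psi(-h)$, the equation $(\lambda-\cA)\psi=\ph$ gives
\begin{equation}\label{res}
\Psi(\theta)=e^{\lambda(\theta+h)}u-\int_{-h}^\theta e^{\lambda(\theta-\xi)}\Phi(\xi)\,\dd\xi,\qquad \psi_0=\Psi(0),\qquad\psi_{j+1}=\lambda\psi_j-\ph_j .
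\end{equation}
Its one remaining component becomes $e^{\lambda h}\Delta(\lambda)u=\ell(\lambda)\ph$, where $\ell$ is entire. Thus $\lambda-\cA$ is analytically equivalent to $\Delta(\lambda)\oplus I$, and the eigenvalues are the zeros of $\det\Delta$, with multiplicities \cite{KVL92}. We also note that
\begin{equation}\label{hautus}
\Ran(\lambda-\cA)+\Ran\bb=\cH\qquad\text{for all }\lambda\in\C.
\end{equation}

The resolvent is bounded in a half-plane $\Re\lambda\ge a$. For $\Re\lambda\le a$ and $|\lambda|\ge1$ we have $\ell(\lambda)=O(|\lambda|^d)$ and, after one integration by parts,
\begin{equation}\label{delta}
e^{\lambda h}\Delta(\lambda)=zI-C_h+O\bigl((1+|z|)/|\lambda|\bigr),\qquad z=z(\lambda)=\lambda^de^{\lambda h}.
\end{equation}
Let $\zeta_k$ be the large solutions of $z(\zeta)\in\sigma(C_h)$, ordered by modulus. The derivative of $\ln z$ is $h+o(1)$. Hence these points are uniformly separated and have the stated asymptotics, and $z(\lambda)$ stays at a positive distance from $\sigma(C_h)$ for large $\lambda$ outside the discs. For these $\lambda$, formulas \eqref{res} and \eqref{delta} give $(e^{\lambda h}\Delta)^{-1}=O(1)$ and $(\lambda-\cA)^{-1}=O(|\lambda|^{2d})$. This proves $(ii)$. Rouch\'e's theorem, applied with arbitrarily small radii, gives $(i)$.

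If $\psi\perp\cD$, then $\langle\psi,(\lambda-\cA)^{-1}\ph\rangle$ is entire for every $\ph$. It is polynomially bounded outside the discs, and hence everywhere by the maximum principle. It tends to zero as $\lambda\to+\infty$, so it vanishes. The resolvent has dense range, and therefore $\psi=0$.
\end{proof}

Let $\Pi_k$ be the spectral projection for $\DD_k$, and $\Pi_0$ that for the remaining eigenvalues. Put $\cH_k=\Ran\Pi_k$ and $\cA_k=\cA|_{\cH_k}$, so that $\dim\cH_k\le n$ for $k\ge1$. Integration over $\partial\DD_k$ gives
\begin{equation}\label{poly}
\|\cA_k^je^{t\cA_k}\Pi_k\|=O(k^{2d+j-dt/h})
\end{equation}
for each $j\in\Z$, uniformly for $t$ in bounded subsets of $\R$. By the density of $\cD$,
\begin{equation}\label{series}
e^{t\cA}=\sum_{k\ge0}e^{t\cA_k}\Pi_k,\qquad t>3h,
\end{equation}
and the series converges absolutely in the operator norm.

\section{Reduction up to a smoothing operator}\label{sec_approx}
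In this section and the next, $B\equiv M$ is constant and admissible. We may assume that
\begin{equation}\label{norm}
\beta=\beta'e^{\ii\omega mh},\quad\beta,\beta'\in\sigma(M),\quad m\in\Z\qquad\Longrightarrow\qquad e^{\ii\omega mh}=1 .
\end{equation}
Indeed, suppose such a relation holds with $\beta\ne\beta'$. Substitute $x=Q\tilde x$, where $Q=e^{\ii\omega mt}$ on the root subspace of $\beta$ and $Q=I$ on the other root subspaces. This replaces $\beta$ by $\beta'$, preserves admissibility, and lowers the number of distinct eigenvalues.

We write the system as $Lx=\kappa Me^{-hD}x$, where $L=D^d-\sum_jA_jD^j$ and $(e^{-hD}x)(t)=x(t-h)$.

\subsection{The formal normal form}
Consider the algebra of formal series $\sum_{j\le J}X_j(t)D^j$ with smooth $T$-periodic matrix coefficients, multiplied by the Leibniz rule. Conjugation by $Me^{-hD}$ is an automorphism $\sharp$ of this algebra. It acts on the coefficients by
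$$
X^\sharp(t)=MX(t-h)M^{-1}.
$$

\begin{lemma}\label{lem_formal}
There are a series $\widehat P=\sum_{j\ge0}P_j(t)D^{-j}$, with $P_0=P_0^\sharp$ invertible, and a series $\widehat\Lambda(D)=D^d-\sum_{j<d}\Lambda_jD^j$ with constant coefficients, such that
$$
L\widehat P=\widehat P^\sharp\widehat\Lambda .
$$
Moreover, for every integer $m\ne0$, the matrices $M^{-1}\widehat\Lambda(\lambda)$ and $e^{\ii\omega mh}M^{-1}\widehat\Lambda(\lambda+\ii\omega m)$ have no common eigenvalue in the field of formal Puiseux series in $1/\lambda$.
\end{lemma}

\begin{proof}
For $k=1,2,\dots$ we make the coefficient $R$ of $D^{d-k}$ constant by substitutions $L\mapsto(P^\sharp)^{-1}LP$. Their infinite product will converge formally. The choice $P=I+XD^{-k}$ preserves the higher coefficients and replaces $R$ by $R+X-X^\sharp$. On the $m$th Fourier coefficient, $X\mapsto X-X^\sharp$ acts as
\begin{equation}\label{homol}
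X_m\mapsto X_m-e^{-\ii\omega mh}MX_mM^{-1},
\end{equation}
with the eigenvalues $1-e^{-\ii\omega mh}\beta/\beta'$.

\textbf{Case 1: $h/T$ is irrational.} By \eqref{norm}, the operator \eqref{homol} is invertible for $m\ne0$. By admissibility and Cramer's rule, its inverse grows at most polynomially in $m$. Hence a smooth $X$ replaces $R$ by its mean.

\textbf{Case 2: $h/T$ is rational.} There are finitely many operators \eqref{homol}, and all are diagonalizable. Hence a smooth $X$ replaces $R$ by its invariant part, where invariant means $R^\sharp=R$. By \eqref{norm}, the invariant functions are the $T/q$-periodic functions that commute with $M$.

Let $k=1$, and let $R$ be already invariant. Apply the ODE Floquet theorem, with period $T/q$, to $d\cdot X'=-RX$. It gives an invertible invariant matrix $P_0$ such that conjugation by $P_0$ replaces $R$ by a constant $-G$ commuting with $M$. We use the principal logarithm, so that no two eigenvalues of $G$ differ by a nonzero multiple of $\ii dq\omega$.

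Let $k\ge2$. For an invariant $Y$, the substitution $P=I+YD^{1-k}$ preserves the higher coefficients and adds $d\cdot Y'-[G,Y]$ to $R$. For nonzero $m\in q\Z$, the operators
\begin{equation}\label{homol2}
Y_m\mapsto\ii d\omega mY_m-[G,Y_m]
\end{equation}
have uniformly bounded inverses on the commutant of $M$. So this substitution makes an invariant $R$ constant.

It remains to compare the eigenvalues. Their leading terms are $\lambda^d/\beta$ and $e^{\ii\omega mh}\lambda^d/\beta'$, which differ by \eqref{norm} unless $e^{\ii\omega mh}=1$. In the latter situation we are in Case~2, and the Sylvester operator
$$
X\mapsto M^{-1}\widehat\Lambda(\lambda+\ii\omega m)X-XM^{-1}\widehat\Lambda(\lambda)
$$
equals $\lambda^d(\Sigma_0+\lambda^{-1}\Sigma_1+O(\lambda^{-2}))$, where
$$
\Sigma_0X=[M^{-1},X],\qquad\Sigma_1X=M^{-1}(\ii d\omega m-G)X+XM^{-1}G .
$$
The operator $\Sigma_0$ is diagonalizable and commutes with $\Sigma_1$. On $\ker\Sigma_0$, the operator $\Sigma_1$ is $M^{-1}$ times \eqref{homol2}, and is invertible. Hence the Sylvester operator has a nonzero determinant, as required.
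\end{proof}

The change $x=P_0\tilde x$ does not affect $M$, so we assume from now on that $P_0=I$. Note that $\widehat P$ and $\widehat\Lambda$ do not depend on $\kappa$.

\subsection{The approximate model}
Consider the integral operators $y\mapsto\int r(t,\theta)y(t+\theta)\,\dd\theta$ whose kernels are $T$-periodic in $t$, compactly supported in $\theta$, and smooth for $\theta\ge0$ and for $\theta\le0$. The symbol of such an operator is
$$
\sum_{j\ge0}(-1)^{j+1}\bigl(\partial_\theta^jr(t,+0)-\partial_\theta^jr(t,-0)\bigr)D^{-j-1}.
$$
Sums of these operators and periodic differential operators form an algebra of classical pseudodifferential operators. The symbol is multiplicative, and an operator with zero symbol has a smooth kernel.

By Borel's lemma, $\widehat\Lambda$ and $\widehat P$ are the symbols of operators
\begin{align*}
(\Lambda y)(t)&=y^{(d)}(t)-\sum_{j=0}^{d-1}\Lambda_jy^{(j)}(t)-\int_{-h}^0C(\theta)y(t+\theta)\,\dd\theta,\\
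(Py)(t)&=y(t)+\int_0^\eps\chi(\theta/\eps)p_0(t,\theta)y(t+\theta)\,\dd\theta .
\end{align*}
Here $C$ vanishes near $-h$, the cut-off $\chi$ equals $1$ near $0$ and $0$ near $1$, and $\eps>0$ is arbitrary. The kernels $C$ and $p_0$ do not depend on $\eps$ or $\kappa$. We call
\begin{equation}\label{model}
\Lambda y=\kappa Me^{-hD}y
\end{equation}
the \emph{approximate model}. It has the form \eqref{aut}. Until the end of Section~\ref{sec_exact}, the notation of Section~\ref{sec_aut} refers to this system, with $\rho<\omega/2$.

\begin{lemma}\label{lem_approx}
Let $\cQ_0(t)$ map the state at time $t$ of a solution $y$ of \eqref{model} to the state of $Py$ at time $t$. For small $\eps$ these operators are invertible, and uniformly for bounded $t\ge0$,
\begin{equation}\label{approx}
\bigl(S(t,0)\cQ_0(0)-\cQ_0(t)e^{t\cA}\bigr)\Pi_k=O(k^{-\infty}).
\end{equation}
\end{lemma}

\begin{proof}
The $t$-derivatives of the kernel of $P$ are bounded independently of $\eps$. Hence $\|\cQ_0(t)-I\|=O(\sqrt\eps)$ by the Cauchy--Schwarz inequality.

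The operator $\mathcal R=LP-P^\sharp\Lambda$ has zero symbol, so its kernel $r$ is smooth, and
$$
(L-\kappa Me^{-hD})P=P^\sharp(\Lambda-\kappa Me^{-hD})+\mathcal R .
$$
Take $y(t)=\cc e^{t\cA_k}\Pi_k\ph$. Then $Py$ solves \eqref{sys} with the forcing term
$$
(\mathcal Ry)(t)=(-1)^j\int\partial_\theta^jr(t,\theta)\,\cc\,\cA_k^{-j}e^{(t+\theta)\cA_k}\Pi_k\ph\,\dd\theta ,
$$
where $j$ is arbitrary. By \eqref{poly}, this term is $O(k^{-\infty})\|\ph\|$ on bounded intervals. Variation of constants gives \eqref{approx}.
\end{proof}

\subsection{Separation of the exponents}
Eigenvalues that differ by a multiple of $\ii\omega$ give the same multiplier. We call $\kappa$ \emph{nonresonant} if there is $s>0$ such that
\begin{equation}\label{N}
|\lambda'-\lambda-\ii\omega m|\ge|\lambda|^{-s}
\end{equation}
for all $\lambda,\lambda'\in\sigma(\cA)$ with $|\lambda|$ large and all integers $m\ne0$.

\begin{lemma}\label{lem_sep}
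The resonant gains form a set of Hausdorff dimension zero. If $h/T$ is rational, this set is empty.
\end{lemma}

\begin{proof}
Let $\kappa$ range over a compact subset of $\C\setminus\{0\}$. By \eqref{delta}, the large eigenvalues satisfy $\Re\lambda=-(d/h)\ln|\lambda|+O(1)$, uniformly in $\kappa$. In this region, repeated integration by parts shows that the matrix $\Lambda(\lambda)=e^{-\lambda t}\Lambda e^{\lambda t}$ has the asymptotic expansion $\widehat\Lambda(\lambda)$.

The formal eigenvalues of $M^{-1}\widehat\Lambda(\lambda)$ can be written as $e^{g_1},\dots,e^{g_n}$, where $g_a-d\ln\lambda$ is a Puiseux series in nonpositive powers of $\lambda$. By the Borel--Ritt theorem \cite{Wasow}, we may regard the $g_a$ as holomorphic functions for large $\lambda$ with $|\arg\lambda|<3\pi/4$. Their expansions can be differentiated termwise. If $\lambda\in\sigma(\cA)$, then $\kappa e^{-\lambda h}$ is an eigenvalue of $M^{-1}\Lambda(\lambda)$. Comparing the characteristic polynomials, we get, for some $a$,
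\begin{equation}\label{root}
\kappa=e^{\lambda h+g_a(\lambda)}\bigl(1+O(|\lambda|^{-\infty})\bigr).
\end{equation}

Suppose that \eqref{N} fails for some $\lambda,\lambda',m$ with $R\le|\lambda|<2R$ and $R$ large. The real parts of $\lambda$ and $\lambda'$ are close, so $|\lambda'|\asymp R$. Thus, for a fixed constant $\Gamma$,
\begin{equation}\label{region}
m\ne0,\qquad|\lambda|,\,|\lambda+\ii\omega m|\in[R/\Gamma,\Gamma R],\qquad|\Re\lambda|\le\Gamma\ln R .
\end{equation}
By \eqref{root}, one of the functions
$$
f(\lambda)=g_a(\lambda)-g_b(\lambda+\ii\omega m)-\ii\omega mh-2\pi\ii j,\qquad j\in\Z,\quad |j|=O(R),
$$
is $O(R^{-s})$ at $\lambda$. There are $O(R^2)$ such functions, and they do not depend on $\kappa$.

\emph{Step 1: nondegeneracy.} We claim that there is $\nu>0$ such that, for large $R$ and under \eqref{region},
\begin{equation}\label{nondeg}
\max\{|f(\lambda)|,|f'(\lambda)|,|f''(\lambda)|\}\ge R^{-\nu}.
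\end{equation}
Otherwise all three quantities are $O(R^{-\infty})$ along a sequence with $R\to\infty$ and fixed $a,b$. Since $g_a'=d/\lambda+o(1/\lambda)$, the smallness of $f'$ gives $m=o(R)$. Put $u=g_a'-g_b'$. Taylor's formula yields
$$
f'=u(\lambda)+\ii d\omega m\lambda^{-2}(1+o(1)),\qquad f''=u'(\lambda)-2\ii d\omega m\lambda^{-3}(1+o(1)).
$$
As $|m|\ge1$, the expansion of $u$ is nonzero, and $\lambda u'/u\to-2$. So the leading term of $u$ is a multiple of $\lambda^{-2}$, and $m$ is eventually constant. Now $f=O(R^{-\infty})$ means that $e^{g_a(\lambda)}$ and $e^{\ii\omega mh}e^{g_b(\lambda+\ii\omega m)}$ have the same expansion. This contradicts Lemma~\ref{lem_formal}.

\emph{Step 2: covering.} Let $s>\nu$. For each $f$, cover the set \eqref{region} by $O(R^{2+2\nu})$ discs of radius $R^{-\nu}$ centred in it. On each disc, $f$, $f'$ and $f''$ vary by $O(R^{-\nu-1})$. By \eqref{nondeg} and the Hermite--Genocchi formula, for one of the orders $0,1,2$ all divided differences of $f$ in the disc have modulus at least $R^{-\nu}/3$. So the part of the disc where $f=O(R^{-s})$ cannot contain three points whose mutual distances exceed a large multiple of $R^{(\nu-s)/2}$. It is therefore covered by two discs of radius $O(R^{(\nu-s)/2})$.

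By \eqref{root}, the gains for which \eqref{N} fails at the scale $R$ are covered by $O(R^{4+2\nu})$ sets of diameter $O(R^{(\nu-s)/2})$. A resonant gain belongs to these sets for infinitely many dyadic $R$. Hence the dimension is at most $(8+4\nu)/(s-\nu)$, and $s$ is arbitrary.

\emph{Step 3: rational $h/T$.} Let $\kappa$ be resonant. Then $\lambda'-\lambda-\ii\omega m=O(|\lambda|^{-\infty})$ along a sequence of eigenvalues with $|\lambda|\to\infty$ and $m\ne0$. On a subsequence, the indices $a,b$, the number $w=e^{\ii\omega mh}$, and the signs of $\Im\lambda$ and $\Im\lambda'$ are fixed. By \eqref{root},
$$
e^{g_a(\lambda)}=we^{g_b(\lambda')}\bigl(1+O(|\lambda|^{-\infty})\bigr).
$$
We take $d$th roots, with the branch fixed on a further subsequence, and invert the series $e^{g_b/d}$. This shows that $\lambda'-\lambda$ has an asymptotic expansion $\eta(\lambda)$ along the sequence, where $\eta$ is a fixed Puiseux series. If $\eta$ is constant, then $m$ is eventually constant, and we contradict Lemma~\ref{lem_formal} as in Step~1.

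Otherwise let $c\lambda^\gamma$, $\gamma\ne0$, be the highest nonconstant term of $\eta$, and truncate $\eta$ after the order $\gamma-2$. Write $\lambda=\xi+\ii y$, so that $|\xi|\asymp\ln|y|$. Then
$$
\Re(\lambda'-\lambda)=\Re\eta(\ii y)+\xi\Re\bigl(c\gamma(\ii y)^{\gamma-1}\bigr)+o(|y|^{\gamma-1}).
$$
The first term is a real linear combination of powers of $|y|$. If $c(\ii y)^\gamma$ is not purely imaginary, this term has order at least $|y|^\gamma$ and dominates. If $c(\ii y)^\gamma$ is purely imaginary, the second term has the exact order $|y|^{\gamma-1}\ln|y|$, which no combination of powers can cancel. In both cases $|\Re(\lambda'-\lambda)|\ge|y|^{\gamma-1}$ for large $|y|$, a contradiction.
\end{proof}

\section{Elimination of the remainder}\label{sec_exact}
The aim of this section is to prove the following.

\begin{proposition}\label{prop_exact}
If $\kappa$ is nonresonant, then system \eqref{sys} is reducible.
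\end{proposition}

We call a bounded operator $X$ on $\cH$, with values in $\cH$ or $\C^n$, \emph{negligible} if $X\Pi_k=O(k^{-\infty})$. By the density of $\cD$, we then have $X=\sum_kX\Pi_k$ in norm, so $X$ is compact. Conversely, by \eqref{poly}, every sum $\sum_kX_k\Pi_k$ with $X_k=O(k^{-\infty})$ on $\cH_k$ is negligible. Negligible operators form a left ideal. In particular, if $X$ is negligible and $I+X$ is invertible, then $(I+X)^{-1}-I$ is negligible.

We shall also use that \emph{$S(t,s)$ has dense range}. It suffices to check this for $t-s\le h$. Any smooth $x$ on $[t-h,t]$ extends backwards to a solution by the formula $x(\tau-h)=(\kappa M)^{-1}(Lx)(\tau)$, $s<\tau<t$, and the states of such functions are dense.

\subsection{The monodromy operator}
Put
$$
V=\cQ_0^{-1}(0)S(T,0)\cQ_0(0),\qquad V_0=e^{T\cA},\qquad E=V-V_0 .
$$
By Lemma~\ref{lem_approx}, $E$ is negligible. For a large integer $N$, we merge $\cH_0,\dots,\cH_N$ into one space, again denoted by $\cH_0$, with projection $\Pi_0$. The space $\cH_\infty=\ker\Pi_0$ is the closed span of the $\cH_k$ with $k>N$.

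\begin{lemma}\label{lem_mon}
For every large $N$, the operator $V$ has Riesz projections $\widetilde\Pi_0$ and $\widetilde\Pi_k$, $k>N$, for disjoint parts of $\sigma(V)\setminus\{0\}$, with the following properties. The rank of $\widetilde\Pi_k$ equals that of $\Pi_k$. For $k>N$, the projection $\widetilde\Pi_k$ does not depend on $N$, and $(\widetilde\Pi_k-I)\Pi_k=O(k^{-\infty})$. For any isomorphism $J_0\colon\cH_0\to\Ran\widetilde\Pi_0$, the operator
$$
J=I+(J_0-I)\Pi_0+\sum_{k>N}(\widetilde\Pi_k-I)\Pi_k
$$
is invertible and maps $\cH_\infty$ onto $\ker\widetilde\Pi_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the resolvent of $V_0$.} The semigroup is eventually compact, so $\sigma(V_0)$ consists of $0$ and the sets $\sigma_k=e^{T\sigma(\cA_k)}$. The points of $\sigma_k$ have modulus $\asymp k^{-dT/h}$. By \eqref{N}, there are $b$ and $N_0$ such that, for $k\ge N_0$, the set $\sigma_k$ is at distance at least $3k^{-b}$ from $0$ and from every $\sigma_l$ with $l\ne k$. Let $O_k$ be the open $k^{-b}$-neighbourhood of $\sigma_k$. These sets have disjoint closures. Put
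$$
\Omega=\C\setminus\Bigl(\{0\}\cup\bigcup_{k\ge N_0}O_k\Bigr).
$$
For small $\mu\in\Omega$, the distance $\delta(\mu)$ from $\mu$ to $\sigma(V_0)$ is at least a fixed power of $|\mu|$. If $j_0T>3h$, then \eqref{series} gives
$$
(\mu-V_0)^{-1}=\sum_{j=0}^{j_0-1}\mu^{-j-1}V_0^j+\mu^{-j_0}\sum_k(\mu-e^{T\cA_k})^{-1}e^{j_0T\cA_k}\Pi_k .
$$
The matrices $e^{T\cA_k}$ have norm at most $\|V_0\|$, and all but one have size at most $n$. By Cramer's rule, $(\mu-e^{T\cA_k})^{-1}=O(\delta(\mu)^{-n})$ uniformly in $k$. Therefore, for some $b_1$,
\begin{equation}\label{resV0}
(\mu-V_0)^{-1}=O(|\mu|^{-b_1})\qquad\text{as }\mu\to0,\ \mu\in\Omega .
\end{equation}

\emph{Step 2: the perturbation.} The operators $E_j=\sum_kEe^{-jT\cA_k}\Pi_k$ are negligible, and $E_jV_0=E_{j-1}$ with $E_0=E$. Hence
$$
E(\mu-V_0)^{-1}=-E_1-\mu E_2-\dots-\mu^{j-1}E_j+\mu^jE_j(\mu-V_0)^{-1}.
$$
Taking $j>b_1$, we conclude that
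\begin{equation}\label{limit}
E(\mu-V_0)^{-1}\to-E_1\quad\text{in norm as }\mu\to0,\ \mu\in\Omega .
\end{equation}
The operator $V=(I+E_1)V_0$ has dense range, and $E_1$ is compact. So $I+E_1$ is invertible.

\emph{Step 3: the homotopy.} The numbers $z\in\C$ for which $I+zE_1$ is not invertible form a discrete set. Join $0$ to $1$ by a path avoiding this set, and put $V(z)=V_0+zE$. We have
$$
\mu-V(z)=\bigl(I-zE(\mu-V_0)^{-1}\bigr)(\mu-V_0).
$$
By \eqref{limit}, there is $r_0>0$ such that $\mu-V(z)$ is invertible for all $z$ on the path and all $\mu\in\Omega$ with $|\mu|\le r_0$. Its inverse satisfies the bound \eqref{resV0}.

Let $N$ be so large that $O_k\subset\{|\mu|<r_0/2\}$ for $k>N$. The part of $\sigma(V(z))$ outside the compact set $\{0\}\cup\bigcup_{k>N}\overline{O_k}$ lies in
$$
\Bigl\{r_0\le|\mu|\le\max_z\|V(z)\|\Bigr\}\cup\bigcup_{N_0\le k\le N}\overline{O_k},
$$
which is a fixed compact set disjoint from the first one. The Riesz projections of $V(z)$ for this part, and for each $O_k$ with $k>N$, are continuous in $z$ and so have constant ranks. At $z=0$ they are $\Pi_0$ and $\Pi_k$. We define $\widetilde\Pi_0$ and $\widetilde\Pi_k$ as their values at $z=1$. Then
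$$
(\widetilde\Pi_k-I)\Pi_k=\frac1{2\pi\ii}\oint_{\partial O_k}(\mu-V)^{-1}E\Pi_k(\mu-V_0)^{-1}\,\dd\mu=O(k^{-\infty}).
$$
For large $N$, the operator $I+\sum_{k>N}(\widetilde\Pi_k-I)\Pi_k$ is therefore invertible. It agrees with $J$ on $\cH_\infty$ and maps this space onto a closed subspace of $\ker\widetilde\Pi_0$ whose codimension in $\cH$ is $\dim\cH_0$. Since $\ker\widetilde\Pi_0$ has the same codimension, the two coincide. The invertibility of $J$ follows.
\end{proof}

\subsection{Construction of the time-invariant system}
We now correct the approximate model so that its multipliers become those of \eqref{sys}.

\begin{lemma}\label{lem_model}
For large $N$ and a suitable $J_0$, there are a system \eqref{aut} with generator $\cA'$, an isomorphism $Z$ of $\cH$, and operators $G_k$ on $\cH_k$, for $k=0$ and $k>N$, such that
$$
\cA'Z=ZG_k,\qquad VJ=Je^{TG_k}\qquad\text{on }\cH_k .
$$
Moreover, $G_k-\cA_k=O(k^{-\infty})$, and $\cc Z=\cc$ on $\cH_k$ for $k>N$.
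\end{lemma}

\begin{proof}
We first check that $\cA+\bb F$ generates a system of the form \eqref{aut} whenever $F\colon\cH\to\C^n$ is negligible. Let $f\in L^2$ be the kernel through which $F$ acts on $\Phi$. The functional $F\cA$ extends to a negligible one, with a kernel $f_1$. Testing on $(0,\dots,0;\Phi)$ with $\Phi\in C_c^\infty(-h,0)$ gives $f'=F\bb\,C-f_1$. By induction on $j$, the kernels of all negligible functionals lie in $H^j$. So they are smooth.

\emph{Step 1: the blocks with $k>N$.} By Lemma~\ref{lem_mon}, the matrix
$$
V_k=(\widetilde\Pi_k|_{\cH_k})^{-1}V\widetilde\Pi_k|_{\cH_k}
$$
equals $e^{T\cA_k}+O(k^{-\infty})$. The map $\lambda\mapsto e^{T\lambda}$ is injective on $\overline{\DD_k}$, and the resolvent of $e^{T\cA_k}$ is polynomially bounded on $e^{T\partial\DD_k}$. The holomorphic functional calculus for the inverse map therefore gives $G_k=\cA_k+O(k^{-\infty})$ with $e^{TG_k}=V_k$. By \eqref{poly} and Duhamel's formula,
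\begin{equation}\label{expG}
e^{tG_k}-e^{t\cA_k}=O(k^{-\infty})
\end{equation}
on bounded subsets of $\R$, and the same holds for each $t$-derivative.

For $\ph\in\cH_k$ put $y(t)=\cc e^{tG_k}\ph$, $t\in\R$, and define
$$
Z_k\ph=\mathrm y_0,\qquad F_k\ph=\bigl((\Lambda-\kappa Me^{-hD})y\bigr)(0).
$$
With $\cA_k$ in place of $G_k$, these would be $\ph$ and $0$. So $Z_k-I$ and $F_k$ are $O(k^{-\infty})$. They do not depend on $N$. We may thus increase $N$ until
$$
\widetilde Z=I+\sum_{k>N}(Z_k-I)\Pi_k
$$
is invertible. The functional $F=\sum_{k>N}F_k\Pi_k\widetilde Z^{-1}$ is negligible, and each $y$ above satisfies $((\Lambda-\kappa Me^{-hD})y)(t)=F\mathrm y_t$. Hence $\widetilde\cA=\cA+\bb F$ satisfies $\widetilde\cA\widetilde Z=\widetilde ZG_k$ on $\cH_k$ for $k>N$, and $\widetilde\cA=\cA_0$ on $\cH_0$. The complementary subspaces $\cH_0$ and $\widetilde Z\cH_\infty$ are invariant under $e^{t\widetilde\cA}$. So the projection $\Pi=\Pi_0\widetilde Z^{-1}$ onto the first along the second commutes with $\widetilde\cA$.

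\emph{Step 2: the block with $k=0$.} The pair $(\cA_0,\Pi\bb)$ is controllable by the Hautus test, as one sees by applying $\Pi$ to \eqref{hautus} for $\widetilde\cA$. The operator $V$ is invertible on $\Ran\widetilde\Pi_0$, so it equals $e^{T\widetilde G}$ there for some $\widetilde G$. Choosing different branches of the logarithm for different Jordan blocks, we make $\widetilde G$ cyclic.

For a controllable pair, feedback can produce a cyclic matrix with any prescribed characteristic polynomial. This is Heymann's reduction to a single input followed by pole placement \cite{Hey}. Hence there is $F_0\colon\cH_0\to\C^n$ such that $G_0=\cA_0+\Pi\bb F_0$ is similar to $\widetilde G$. Choose $J_0$ with $J_0G_0=\widetilde GJ_0$, and put
$$
\cA'=\cA+\bb(F+F_0\Pi).
$$
The functional $F+F_0\Pi$ is negligible. The operator $\cA'$ agrees with $\widetilde\cA$ on $\widetilde Z\cH_\infty$, and $\Pi\cA'=G_0\Pi$.

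The restriction of $e^{T\cA'}$ to $\widetilde Z\cH_\infty$ is similar to $V$ on $\ker\widetilde\Pi_0$, whereas $e^{TG_0}$ is similar to $V$ on $\Ran\widetilde\Pi_0$. So $\sigma(G_0)$ is disjoint from the spectrum of $\cA'$ on $\widetilde Z\cH_\infty$. Consequently $\Pi$ maps the spectral subspace of $\cA'$ for $\sigma(G_0)$ isomorphically onto $\cH_0$. Let $Z$ be the inverse of this map on $\cH_0$, and $Z=\widetilde Z$ on $\cH_\infty$.
\end{proof}

\subsection{Construction of the transformation}
\begin{proof}[Proof of Proposition~\ref{prop_exact}]
Following the ODE formula, we define
$$
\cQ_1(t)=S(t,0)\cQ_0(0)Je^{-tG_k}\quad\text{on }\cH_k,\qquad t\ge0 .
$$
By Lemma~\ref{lem_model}, this is $T$-periodic, and we extend it periodically to $\R$. Since $J-I$ is negligible, \eqref{approx} and \eqref{expG} give
\begin{equation}\label{close}
\bigl(\cQ_1(t)-\cQ_0(t)\bigr)\Pi_k=O(k^{-\infty})\quad\text{uniformly in }t .
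\end{equation}
So $\cQ_1(t)$ extends from $\cD$ to a compact perturbation of the isomorphism $\cQ_0(t)$. For $t\ge0$ its range contains the dense set $S(t,0)\cQ_0(0)J\cD$. Hence it is invertible. The isomorphisms $\cQ(t)=\cQ_1(t)Z^{-1}$ satisfy
$$
S(t,s)\cQ(s)=\cQ(t)e^{(t-s)\cA'}
$$
on $Z\cD$, and therefore on $\cH$.

It remains to show that they come from a transformation \eqref{transf}. For $\ph\in\cH_k$, the corresponding solutions of the two systems are
$$
y(t)=\cc Ze^{tG_k}\ph,\qquad x(t)=\cc\,\cQ_1(t)e^{tG_k}\ph,\qquad t\in\R .
$$
Thus $x(t)-(Py)(t)=\nu_k(t)e^{tG_k}\ph$ with a $T$-periodic $\nu_k$. By \eqref{expG} and \eqref{close}, $\sup\|\nu_k\|=O(k^{-\infty})$. The state of $x$ is polynomially bounded in $k$ on bounded intervals. By repeated differentiation of \eqref{sys}, so is every derivative of $x$, and hence every derivative of $\nu_k$. The interpolation inequality $\|\nu^{(j)}\|_\infty^2\le c_j\|\nu\|_\infty\|\nu^{(2j)}\|_\infty$ now shows that $\nu_k=O(k^{-\infty})$ in every $C^j$ norm. For solutions with states in $Z\cD$ we have
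\begin{equation}\label{xPy}
x(t)=(Py)(t)+\sum_k\nu_k(t)\Pi_kZ^{-1}\mathrm y_t .
\end{equation}

Take $\chi_1\in C_c^\infty(h,2h)$ with integral one. Then
$$
\Pi_kZ^{-1}\mathrm y_t=\int\chi_1(\tau)e^{-\tau G_k}\Pi_kZ^{-1}\mathrm y_{t+\tau}\,\dd\tau=\int_0^{2h}r_k(\theta)y(t+\theta)\,\dd\theta .
$$
To obtain $r_k$, we integrate by parts in the terms containing $y^{(j)}(t+\tau)$, and convolve the $L^2$ kernel of $\Pi_kZ^{-1}$ with $\chi_1(\tau)e^{-\tau G_k}$. Hence $r_k\in C_c^\infty(0,2h)$, and each of its $C^j$ norms is polynomially bounded in $k$. So the kernel $\sum_k\nu_k(t)r_k(\theta)$ is smooth, and \eqref{xPy} has the form \eqref{transf}. Its state operators agree with $\cQ(t)$ on the dense set $Z\cD$, and hence on $\cH$.
\end{proof}

\section{The reducibility criterion}\label{sec_main}
We can now state the main result.

\begin{theorem}\label{thm_main}
Let $d\ge1$ and $h,T>0$, and let $B$ be a smooth $T$-periodic matrix with $\det B\not\equiv0$. The following statements are equivalent.

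$(i)$ The matrix $B$ is cohomologous to an admissible matrix.

$(ii)$ For all smooth $T$-periodic $A_0,\dots,A_{d-1}$, system \eqref{sys} is reducible for every $\kappa$ outside a set of Hausdorff dimension zero.

$(iii)$ For all smooth $T$-periodic $A_0,\dots,A_{d-1}$, system \eqref{sys} is reducible for at least one $\kappa\ne0$.

If $h/T$ is rational, then $(i)$ implies reducibility for every $\kappa\ne0$. If $B$ is not cohomologous to any constant matrix, then \eqref{sys} is not reducible for any $A_j$ and any $\kappa\ne0$.
\end{theorem}

\subsection{Sufficiency part}
A substitution $x=Q(t)\tilde x$ with a smooth invertible periodic $Q$ preserves the form of \eqref{sys} and its reducibility. It replaces $B$ and $A_{d-1}$ by
\begin{equation}\label{gauge}
\widetilde B(t)=Q^{-1}(t)B(t)Q(t-h),\qquad\widetilde A=Q^{-1}A_{d-1}Q-d\cdot Q^{-1}Q' .
\end{equation}
Under $(i)$ we may therefore assume that $B$ is constant and admissible. Lemma~\ref{lem_sep} and Proposition~\ref{prop_exact} then give $(ii)$, together with the statement about rational $h/T$. Clearly $(ii)$ implies $(iii)$.

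\subsection{Necessity part}
We obtain two identities by following a discontinuity through one delay.

\begin{lemma}\label{lem_nec}
Let \eqref{transf} reduce \eqref{sys} to \eqref{aut}. Then $Q(t)$ and $C_h$ are invertible. In the notation \eqref{gauge}, there are a smooth periodic matrix $X$ and a constant matrix $G$ such that
\begin{equation}\label{nec}
\kappa\widetilde B\equiv C_h,\qquad\widetilde A(t)=X(t)-C_hX(t-h)C_h^{-1}+G .
\end{equation}
\end{lemma}

\begin{proof}
Up to a compact operator, the isomorphism $\cQ(t)$ is multiplication by $Q(t+\cdot)$ on $L^2$. This multiplication is therefore Fredholm, which forces $\det Q$ to have no zeros. After the substitution \eqref{gauge}, we may take $Q=I$. Put $X(t)=-p(t,0)$.

Fix $\tau\in\R$ and $v\in\C^n$. Let $y$ be a solution with initial instant $\tau+h/2$, whose initial function equals $0$ before $\tau$ and $v$ after $\tau$. Denote jumps by square brackets. By \eqref{transf}, we have $[x]=v$ and $[x']=X(\tau)v$ at $\tau$. At $t=\tau+h$, equation \eqref{aut} gives
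$$
[y^{(d)}]=C_hv,\qquad[y^{(d+1)}]=\bigl(C_{d-1}C_h-C(-h)\bigr)v,
$$
and the lower derivatives are continuous. Hence \eqref{transf} gives
$$
[x^{(d)}]=C_hv,\qquad[x^{(d+1)}]=[y^{(d+1)}]+X(t)C_hv .
$$
On the other hand, \eqref{sys} gives $[x^{(d)}]=\kappa\widetilde B(t)v$. So $\kappa\widetilde B\equiv C_h$, and $C_h$ is invertible because $\det B\not\equiv0$. Differentiating \eqref{sys}, we get
$$
[x^{(d+1)}]=\widetilde A(t)C_hv+C_hX(t-h)v .
$$
The comparison of the two expressions for $[x^{(d+1)}]$ completes the proof.
\end{proof}

The lemma proves the last statement of the theorem. Now assume $(iii)$. By the lemma and \eqref{gauge}, we may take $B\equiv M$ constant and invertible. Suppose that $M$ is not admissible. We construct $A=A_{d-1}$ for which the system is not reducible for any $\kappa\ne0$.

If it is reducible, then \eqref{nec}, with $M_1=C_h/\kappa$ and $Y=QXQ^{-1}$, gives
\begin{equation}\label{nec2}
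Q(t)M_1=MQ(t-h),\qquad A=Y-Y^\sharp+QGQ^{-1}+d\cdot Q'Q^{-1}.
\end{equation}

\textbf{Case 1: $h/T$ is irrational.} The Fourier coefficients of $Q$ satisfy $Q_mM_1=e^{-\ii\omega mh}MQ_m$. The spectra of $M_1$ and $e^{-\ii\omega mh}M$ meet for only finitely many $m$. Hence $Q$, and in the same way $Q^{-1}$, is a trigonometric polynomial. By \eqref{nec2}, so is $A-Y+Y^\sharp$.

Since $M$ is not admissible, there are $\beta,\beta'\in\sigma(M)$ and distinct integers $m_l$ such that the numbers $\eps_l=1-e^{-\ii\omega m_lh}\beta/\beta'$ are nonzero and $O(|m_l|^{-\infty})$. A left and a right eigenvector of $M$ define a nonzero linear functional $f$ on matrices with $f(MYM^{-1})=(\beta/\beta')f(Y)$. Choose $Y_*$ with $f(Y_*)=1$, and take the smooth coefficient
$$
A(t)=Y_*\sum_l\eps_le^{\ii\omega m_lt}.
$$
Then the Fourier coefficients of $Y$ satisfy $f(Y_{m_l})=1$ for all large $l$. This is impossible, since they tend to zero.

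\textbf{Case 2: $h/T$ is rational.} The nilpotent part $\mathcal N$ of $M^q$ is nonzero and commutes with $M$. By \eqref{nec2}, $QM_1^q=M^qQ$, so $Q^{-1}\mathcal NQ$ is constant. Therefore $\tr(\mathcal NQGQ^{-1})$ is constant. Also $Q'Q^{-1}$ commutes with $\mathcal N$, so that $\tr(\mathcal NQ'Q^{-1})=0$. Thus
$$
\tr\mathcal NA(t)=\tr\mathcal NY(t)-\tr\mathcal NY(t-h)+\mathrm{const},
$$
and $\sum_{j=0}^{q-1}\tr\mathcal NA(t+jh)$ does not depend on $t$. This fails for $A(t)=\mathcal N^\star\cos q\omega t$.

Theorem~\ref{thm_main} is proved. \hfill$\Box$

\subsection{Particular cases and exceptional gains}
\begin{corollary}\label{cor}
Let the coefficients $A_j$ be arbitrary smooth periodic matrices.

$(a)$ If $B$ is constant and invertible, then for almost every $h$ the system is reducible for almost every $\kappa$. If $B$ is also diagonalizable, it is reducible for every rational $h/T$ and every $\kappa\ne0$.

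$(b)$ Let $n=1$, and let $B$ be real and without zeros. If $h/T$ is Diophantine, the equation is reducible for almost every $\kappa$. If $h/T$ is rational, it is reducible for every $\kappa\ne0$ after a smooth change of time that preserves the delay and the period.

$(c)$ If $\det B$ has a zero, the system is not reducible.
\end{corollary}
Here ``almost every $\kappa$'' holds both on $\R$ and on $\C$.

\begin{proof}
$(a)$ The values of $h$ in a bounded interval for which $|\beta-\beta'e^{\ii\omega mh}|<m^{-2}$ have measure $O(m^{-2})$. The Borel--Cantelli lemma shows that $B$ is admissible for almost every $h$. The second statement is immediate.

$(b)$ It suffices to solve $\ln|B(t)|=g(t)-g(t-h)+\mathrm{const}$ with a smooth periodic $g$. For Diophantine $h/T$ this is done by Fourier series. For rational $h/T$ it is possible when $B_q(t)=\prod_{j=0}^{q-1}|B(t+jh)|$ is constant. Choose the new time $\vartheta(t)$ with $\vartheta'$ proportional to $B_q^{1/(qd)}$ and of mean one. Then $\vartheta(t+T/q)=\vartheta(t)+T/q$, so $h$ and $T$ are preserved. The new delayed coefficient is $B/(\vartheta')^d$, for which the product is constant.

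$(c)$ This follows from Lemma~\ref{lem_nec}.
\end{proof}

\begin{remark}
For irrational $h/T$, being cohomologous to a constant is the reducibility of the quasi-periodic cocycle generated by $B$ over the rotation $t\mapsto t+h$. Theorem~\ref{thm_main} thus links the Floquet theory of delay systems to this finite-dimensional problem, for which see \cite{El,AK}.
\end{remark}

The exceptional set in Theorem~\ref{thm_main} cannot be omitted.

\begin{proposition}
For every Diophantine $h/T$ there is a system \eqref{sys} with analytic coefficients and a constant admissible $B$ which is not reducible for $\kappa=1$.
\end{proposition}

\begin{proof}
Let $|r|>1$ and $a(t)=\sum_me^{-|m|}e^{\ii\omega mt}$, and consider
$$
\dot x_1(t)=a(t)x_2(t)+rx_1(t-h),\qquad\dot x_2(t)=x_2(t-h).
$$
The matrix $B=\operatorname{diag}(r,1)$ is admissible. Let $\lambda_k$ be the roots of $\lambda e^{\lambda h}=1$ in the upper half-plane, ordered by modulus, and put $r_{km}=(1+\ii\omega m/\lambda_k)e^{\ii\omega mh}$. We have $\ii/\lambda_k\sim1/|\lambda_k|$, and the rotation by $\omega h$ is minimal. So, for every $k_0$, the points $r_{km}$ with $k\ge k_0$ are dense in $\{|r|>1\}$. By Baire's theorem, we can choose $r$ different from all $r_{km}$ such that $|r-r_{km}|<e^{-|m|-k}$ for pairs $(k,m)$ with arbitrarily large $k$.

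The system has the Floquet solution
$$
x_2(t)=e^{\lambda_kt},\qquad x_1(t)=e^{\lambda_kt}\sum_m\frac{e^{-|m|}e^{\ii\omega m(t+h)}}{\lambda_k(r_{km}-r)} .
$$
Its multiplier $\mu_k=e^{\lambda_kT}$ is not a multiplier on the invariant subspace $x_2=0$, because $r\ne r_{km}$. Hence the spectral projection of $S(T,0)$ at $\mu_k$ maps the state of $(0,x_2)$ to the state of $(x_1,x_2)$. Along the chosen sequence, one Fourier coefficient in the sum exceeds $e^k/|\lambda_k|$. So the norms of these projections are not polynomially bounded in $k$.

Suppose that the system is reducible. By Lemma~\ref{lem_nec}, the powers of $B$ and $C_h$ differ by factors that are bounded together with their inverses. So the eigenvalues of $C_h$ have moduli $|r|$ and $1$, and are simple. By Lemma~\ref{lem_aut}, the projections $\Pi_j$, $j\ge1$, have rank one. The spectral projection of $e^{T\cA}$ at $\mu_k$ is then a sum of some $\Pi_j$ with $j\asymp k$, and its norm is $O(k^3)$. This contradicts \eqref{floquet}.
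\end{proof}

\section{Construction of the delay Lyapunov matrix}\label{sec_lyap}
We now take the setting of \cite{AV}: $d=1$, the matrices $A_0$ and $\kappa B$ are real, and $T\ge h$. The fundamental matrix is $K(t,s)=\cc S(t,s)\bb$. Let $W$ be a real symmetric $T$-periodic matrix, and assume the \emph{Lyapunov condition}: no two multipliers have the product $1$.

We use the following results of \cite[Sections 3--5]{AV}. The delay Lyapunov matrix $U$ associated with $W$ exists, is unique, and satisfies $U(\theta,s)=U^T(s,\theta)=U(\theta+T,s+T)$. There is a bounded $T$-periodic family of self-adjoint operators $\cP(t)$ with
\begin{equation}\label{lyap}
\cP(s)=S^\star(\tau,s)\cP(\tau)S(\tau,s)+\int_s^\tau S^\star(\xi,s)\cc^\star W(\xi)\cc S(\xi,s)\,\dd\xi,\qquad s\le\tau .
\end{equation}
For $\theta\le s\le\tau=T$,
\begin{equation}\label{U}
U(\theta,s)=\bb^\star S^\star(\tau,\theta)\cP(\tau)S(\tau,s)\bb+\int_s^\tau K^\star(\xi,\theta)W(\xi)K(\xi,s)\,\dd\xi .
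\end{equation}
By \eqref{lyap} and periodicity, \eqref{U} holds for all $\theta\le s\le\tau$.

Let the system be reducible. From now on, the notation of Section~\ref{sec_aut} refers to the reduced system, to which Lemma~\ref{lem_aut} applies by Lemma~\ref{lem_nec}. Define the periodic matrices
$$
u_k(t)=\cc\,\cQ(t)|_{\cH_k},\qquad v_k(t)=\Pi_k\cQ^{-1}(t)\bb .
$$
They are the periodic factors of the Floquet solutions and of the adjoint ones.

\begin{theorem}\label{thm_lyap}
Let the system be reducible, let the Lyapunov condition hold, and let $W\in C^1$. Then each finite-dimensional equation
\begin{equation}\label{sylv}
X'(t)+\cA_j^\star X(t)+X(t)\cA_k=-u_j^\star(t)W(t)u_k(t)
\end{equation}
has a unique $T$-periodic solution $X_{jk}$, and
\begin{equation}\label{Useries}
U(\theta,s)=\sum_{j,k\ge0}v_j^\star(\theta)\,e^{(s-\theta)\cA_j^\star}X_{jk}(s)\,v_k(s),\qquad\theta\le s .
\end{equation}
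The series converges absolutely and locally uniformly.
\end{theorem}

\begin{proof}
The multipliers are symmetric under conjugation, so uniqueness follows from the Lyapunov condition. By \eqref{floquet} and \eqref{lyap}, the periodic matrix $X_{jk}=(\cQ|_{\cH_j})^\star\cP\cQ|_{\cH_k}$ solves \eqref{sylv}.

Put $K_k(t,s)=u_k(t)e^{(t-s)\cA_k}v_k(s)$, and let $U_{jk}$ be the general term of \eqref{Useries}. By \eqref{sylv},
\begin{equation}\label{Ujk}
U_{jk}=v_j^\star(\theta)e^{(\tau-\theta)\cA_j^\star}X_{jk}(\tau)e^{(\tau-s)\cA_k}v_k(s)+\int_s^\tau K_j^\star(\xi,\theta)W(\xi)K_k(\xi,s)\,\dd\xi .
\end{equation}
If $j+k$ is large, the first term tends to zero as $\tau\to\infty$.

To estimate the integral, we use \eqref{transf} to write
$$
K_k(t,s)=\frac1{2\pi\ii}\oint_{\partial\DD_k}e^{\lambda(t-s)}\Bigl(Q(t)+\int_0^\infty p(t,\theta)e^{\lambda\theta}\dd\theta\Bigr)\,\cc(\lambda-\cA)^{-1}\cQ^{-1}(s)\bb\,\dd\lambda .
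$$
For $k=0$ we take a fixed contour and put $\zeta_0=0$. The bracket and its $t$-derivative are bounded uniformly in $k$.

We claim that the last factor is $O(1/k)$. A column of $\cQ^{-1}(s)\bb$ is the initial state of a solution $y$ for which \eqref{transf} vanishes on $[s-h,s)$. This Volterra equation shows that the initial function $\Phi$ is bounded in $C^1$, uniformly in $s$. So the integral in \eqref{res} is $O(1/k)$ on $\partial\DD_k$, and $\ell(\lambda)\ph=O(1)$. Lemma~\ref{lem_aut}$(ii)$ gives $u=O(1)$, and hence $\psi_0=e^{\lambda h}u+O(1/k)=O(1/k)$, as claimed.

Letting $\tau\to\infty$ in \eqref{Ujk} and integrating once by parts in $\xi$, we obtain for large $j+k$, locally uniformly in $\theta\le s$,
\begin{equation}\label{bound}
\|U_{jk}\|\le\frac{\mathrm{const}}{(1+j)(1+k)(1+|\overline{\zeta_j}+\zeta_k|)} .
\end{equation}
We have $|\Im\zeta_k|\asymp k$, and each unit interval contains a bounded number of the points $\Im\zeta_k$. So the sum of \eqref{bound} over $k$ is $O(j^{-2}\ln j)$, and the series converges absolutely.

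The same estimate with $W=I$ and $\theta=s$ shows that $\sum_kK_k(\cdot,s)$ converges in $L^2_{\rm loc}[s,\infty)$. The difference between $K(\cdot,s)$ and this sum solves \eqref{sys} for $t>s+h$. By \eqref{series}, it vanishes for $t>s+3h$. Since $B$ is invertible, it vanishes almost everywhere for $t>s$. Now fix $\tau>s+3h$, sum \eqref{Ujk} over $j,k\le N$, and let $N\to\infty$. By \eqref{series} and the $L^2$ convergence, the limit is \eqref{U}.
\end{proof}

\begin{remark}
The left-hand side of \eqref{sylv} has constant coefficients. If $\cA_j=\lambda_j$ and $\cA_k=\lambda_k$ are scalars, and $w_m$ are the Fourier coefficients of $u_j^\star Wu_k$, then
$$
X_{jk}(t)=-\sum_{m\in\Z}\frac{w_me^{\ii\omega mt}}{\overline{\lambda_j}+\lambda_k+\ii\omega m}.
$$
The change of time in Corollary~\ref{cor}$(b)$ transforms $U$ into the delay Lyapunov matrix of the new equation, with the weight $W/\vartheta'$. Hence \eqref{Useries} applies to smooth scalar equations with a nonvanishing delayed coefficient for every rational $h/T$, and for every Diophantine $h/T$ and almost every gain. For $T=h$, a different series was obtained in \cite{AV2}, where only continuity of the coefficients is required.
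\end{remark}

\section{Conclusion}
We have given a necessary and sufficient condition on the delayed coefficient for the Floquet--Lyapunov theorem to hold on the whole state space of a smooth periodic system with one delay. The reduced system is again a delay system, with one additional distributed term. As a consequence, the delay Lyapunov matrix of a reducible system is obtained from finite-dimensional equations with constant coefficients.

As in the ODE case, the reduction is complex in general, and the necessity statements refer to the smooth transformations of Definition~\ref{def_red}. Systems with $\det B\equiv0$, systems with several delays, and coefficients of finite smoothness are not covered.

\end{document}
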